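\documentclass[aps,prd,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\re}{\mathop{\rm Re}}
\newcommand{\im}{\mathop{\rm Im}}

\begin{document}

\title{Analytic perturbation theory at any loop order and Schwinger's
connection for the spacelike $\beta$-function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that, at any loop order at which the ghost singularities are
confined to the spacelike axis, the couplings of analytic perturbation
theory are exact averages of the one-loop couplings over a probability
distribution of the scale $\Lambda$. Consequently, at every momentum, the
spacelike and timelike couplings differ by less than 10\%, and Schwinger's
relation holds for the \emph{spacelike} $\beta$-function up to a factor
between $\pi^2/12$ and $6/5$. We give an algebraic test for the hypothesis
and verify it through five loops for three, four and five flavors. We also
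classify the infrared behavior for an arbitrary polynomial $\beta$-function.
Besides the universal limit $1/\beta_0$ and perturbative freezing there is
exactly one further possibility, a logarithmic divergence, and it does occur.
\end{abstract}

\maketitle

\section{Introduction}

The QCD running coupling is computed for spacelike momenta, while much of the
data is taken at timelike ones, and the ghost singularities of perturbation
theory obstruct the passage between the two. In analytic perturbation theory
\cite{ss,ms} one keeps only the discontinuity
$\rho(\sigma)=\im a(-\sigma-i\epsilon)$ of the perturbative coupling
$a=\alpha_s/4\pi$, and defines the spacelike ($q^2>0$) and timelike couplings
by
\begin{equation}
\bar a(q^2)=\frac1\pi\int_0^\infty\frac{\rho(\sigma)\,d\sigma}{\sigma+q^2},
\qquad
\bar a_s(s)=\frac1\pi\int_s^\infty\frac{d\sigma}{\sigma}\,\rho(\sigma).
\label{def}
\end{equation}
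Milton and Solovtsov \cite{ms} pointed out that the timelike $\beta$-function
equals $-\rho/\pi$, which realizes a proposal of Schwinger \cite{schwinger}.
For the spacelike $\beta$-function they obtained the same relation up to
three-loop terms, a statement about large momenta only. They also found
numerically that the two couplings, which share the limit $1/\beta_0$ at zero
momentum, differ by up to about 9\% at one loop and 5\% at two loops. Exact
equality of the couplings is not possible \cite{ms2}.

Much of the later work on higher orders uses the expansion in inverse powers
of $\ln(q^2/\Lambda^2)$. For that expansion the limit $1/\beta_0$ holds term
by term \cite{mss,alekseev}, and explicit formulas are available \cite{kz}.
Less is known about exact solutions of the renormalization-group equation.
Grunberg \cite{grunberg} derived the universal limit under assumptions on the
singularities, and suggested that the constant sign of $\rho$, its vanishing
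at $\sigma=0$, and infrared finiteness persist for any number of loops. The
two-loop case was settled by Gardi, Grunberg and Karliner \cite{ggk} (see
also \cite{brandt}): either the limit is $1/\beta_0$, or the perturbative
coupling is already causal and freezes at its own fixed point. The ghost
singularities have been located at three and four loops \cite{gg,magradze},
and there is a search algorithm for a class of rational $\beta$-functions
\cite{cco}. We know of no bound, valid at all momenta, on the difference
between the spacelike and timelike quantities in higher orders.

Here we treat all loop orders at once. The main results are the averaging
formula (\ref{mix}) and the bounds (\ref{bounds}) and (\ref{schw}) that follow
from it. On the way we obtain the infrared classification at any order. The
number of flavors $N_f$ is held fixed throughout.

\section{Running coupling at complex momenta}

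Put $x=\beta_0a$ and $L=\ln(q^2/\Lambda^2)$, with $\beta_0>0$. At $n+1$ loops,
in any scheme,
\begin{equation}
\frac{dx}{dL}=f(x)=-x^2b(x),\qquad b(x)=1+c_1x+\dots+c_nx^n,
\label{rg}
\end{equation}
where the $c_k=\beta_k/\beta_0^{k+1}$ are real. In terms of $u=1/x$ this reads
$du/dL=b(1/u)$. For large $u$ it integrates to
\begin{equation}
L=u-c_1\ln u+\psi(1/u),
\label{F}
\end{equation}
where $\psi$ is a convergent power series with real coefficients. We fix
$\Lambda$ by $\psi(0)=0$.

Let $S$ be the region $\re L\ge0$, $|L|\ge R$. If $R$ is large and $L\in S$,
the map $u\mapsto L+c_1\ln u-\psi(1/u)$ is a contraction of the disc
$|u-L|\le|L|/2$. This defines the asymptotically free solution $x(L)$, which
is analytic on $S$, is real for real $L$, and obeys $Lx(L)\to1$. By (\ref{F})
it is one-to-one on $S$ and is real only for real $L$. Since
$x(iy)\simeq-i/y$, we have $\im x<0$ in the upper half of $S$.

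As in Ref.~\cite{ggk}, we continue toward the infrared at fixed phase of
$q^2$, by integrating (\ref{rg}) to the left along each line $\im L=\theta$.
Either the solution exists on the whole line, or $x\to\infty$ at a finite
point, which is a ghost singularity. In the second case we call $\theta$ a
\emph{singular phase}. The set $U$ of points reached in this way is open, and
$x$ is analytic on it, because solutions depend analytically on initial data.
Also $x(\bar L)=\overline{x(L)}$.

Uniqueness of solutions gives two properties. If $x(L)$ is real, so is
$x(L+t)$ for all $t>0$, and $L+t$ eventually lies in $S$. Therefore
\begin{equation}
\im x(L)<0\qquad(L\in U,\ \im L>0).
\label{sign}
\end{equation}
(This completes the argument outlined in Ref.~\cite{grunberg}.) Likewise, if
$x(L_1)=x(L_2)$, then $x(L_1+t)=x(L_2+t)$ for all $t>0$, which forces
$L_1=L_2$. Thus \emph{$x$ is one-to-one on $U$}. It never equals a zero of
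$f$, since it would then be constant on a line.

Next we determine the possible singular phases. Let $x_j$ be the distinct
zeros of $b$, and let $r_j$ be the residue of $1/f$ at $x_j$. At a simple
zero, $r_j$ is the inverse of the critical exponent. The form $dx/f$ is regular
at infinity and has residue $c_1$ at the origin, so
\begin{equation}
\sum_jr_j=-c_1.
\label{sumrule}
\end{equation}
Suppose that $x\to\infty$ at $L_0+i\theta$ with $\theta>0$. For large $T$,
follow the three segments
\[
L_0-i\theta\ \to\ T-i\theta\ \to\ T+i\theta\ \to\ L_0+i\theta .
\]
Because $x$ is one-to-one, their image is a Jordan curve on the Riemann sphere
passing through $\infty$. By (\ref{sign}) it meets the real axis only at the
small positive number $x(T)$, where it crosses at a right angle. The domain
$\Omega$ on its left therefore contains $(x(T),\infty)$, contains no point of
$(-\infty,x(T))$, and is symmetric under conjugation. The integral of $dx/f$
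along the curve is the change in $L$, namely $2i\theta$. The residue theorem
now gives
\begin{equation}
\theta=\pi\sum_{x_j\in\Omega}r_j .
\label{phase}
\end{equation}
The sum includes every positive zero, no negative zero, and some of the
conjugate pairs. Three-loop instances of (\ref{phase}) appear in
Ref.~\cite{gg}, and a version with undetermined winding numbers in
Ref.~\cite{cco}. Residue arguments of this kind are standard for polynomial
vector fields \cite{bd}. What we shall need is that each zero is counted at
most once, and with a definite sign.

By (\ref{phase}) there are finitely many singular phases. Let $h$ be the
largest positive one, and put $h=0$ if there is none. Then
\begin{equation}
h\le\pi\max\Big\{0,\ \sum_{x_j>0}r_j
+\sum_{x_j\notin\mathbb R}\max(\re r_j,0)\Big\}.
\label{test}
\end{equation}
In particular, \emph{$h=0$ if $b$ has no positive zero and $\re r_j\le0$ at
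each of its nonreal zeros.}

Finally we use the following theorem of Nevanlinna \cite{akhiezer}. If
$\varphi(z)$ is analytic with $\im\varphi<0$ for $\im z>0$, and
$iy\,\varphi(iy)\to1$ as $y\to+\infty$, then $\varphi(z)=\int d\mu(t)/(z-t)$
for a unique probability measure $\mu$ on the real line. We have verified
these hypotheses for $\varphi(z)=x(z+ih)$. Hence, at every loop order,
\begin{equation}
x(L)=\int\frac{d\mu(t)}{L-ih-t}\qquad(\im L>h),\qquad
\mu\ge0,\quad\int d\mu=1 .
\label{nev}
\end{equation}

\section{Infrared limit of analytic perturbation theory}

From now on we assume that $\pi$ is not a singular phase, which says just that
the perturbative coupling is finite on the timelike axis. Write
$\varrho=\beta_0\rho$, $A=\beta_0\bar a$ and $A_s=\beta_0\bar a_s$, each as a
function of the logarithm of its argument in units of $\Lambda^2$. By
(\ref{sign}),
\begin{equation}
\varrho(L)=-\im x(L+i\pi)>0 .
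\label{pos}
\end{equation}
Since $x'=O(L^{-2})$ in $S$, we have $\varrho=O(L^{-2})$ as $L\to+\infty$.
Equation (\ref{def}) becomes
\begin{equation}
A_s(L)=\frac1\pi\int_L^\infty\varrho(L')\,dL',\qquad
A(L)=\int_{-\infty}^\infty\frac{A_s(L')\,dL'}{4\cosh^2[(L-L')/2]} ,
\label{AAs}
\end{equation}
where the last kernel has unit integral.

We shall prove that $x(L+i\pi)$ tends to a zero $x_*$ of $f$ as
$L\to-\infty$, and that \emph{exactly one of the following holds.}
\begin{itemize}
\item[(I)] $h<\pi$ and $x_*=0$. Then $\bar a(0)=\bar a_s(0)=1/\beta_0$.
\item[(II)] $h>\pi$ and $x_*$ is the smallest positive zero of $b$. Then the
perturbative coupling has no singularity in the cut $q^2$-plane, $\bar a=a$,
and $\bar a(0)=\bar a_s(0)=x_*/\beta_0$.
\item[(III)] $h>\pi$ and $x_*$ is not real. Then both couplings diverge:
\begin{equation}
\bar a(s)\sim\bar a_s(s)\sim\frac{|\im x_*|}{\pi\beta_0}\,
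\ln\frac{\Lambda^2}{s},\qquad s\to0 .
\label{div}
\end{equation}
\end{itemize}

To see that the limit exists, choose a strip $|\im L-\pi|<\epsilon<\pi$ free
of singular phases. There $\omega=1/(x-i)$ is one-to-one and $|\omega|<1$, so
the integral of $|\omega'|^2$ over the strip, which is the area of the image,
is finite. The mean value inequality on discs of radius $\epsilon$ then shows
that $\omega'=-f(x)/(x-i)^2$ tends to zero along the central line. Since $f$
has degree at least two, $|f(x)|/|x-i|^2$ is bounded away from zero in the
lower half-plane outside any neighborhood of the zeros of $f$. By continuity,
$x$ approaches a single zero $x_*$.

If $h<\pi$, Eq.~(\ref{nev}) applies on the timelike axis. It gives $x_*=0$ by
dominated convergence, and
\begin{equation}
\varrho(L)=\int d\mu(t)\,\frac{\pi-h}{(L-t)^2+(\pi-h)^2}.
\label{lor}
\end{equation}
Hence $\int\varrho\,dL=\pi$, and (\ref{AAs}) gives (I). If $x_*$ is not real,
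then $h>\pi$ by what was just shown. In this case
$\varrho\to|\im x_*|$, and (\ref{AAs}) gives (III).

It remains to consider $h>\pi$ with $x_*$ real. Let $\Gamma$ be the image of
the line $\im L=\pi$. Define a Jordan curve by $J=\Gamma\cup\{0\}$ if $x_*=0$,
and by $J=\Gamma\cup\Gamma^*\cup\{0,x_*\}$ otherwise, where $\Gamma^*$ is the
mirror image of $\Gamma$. The sets $U_+=U\cap\{\im L>\pi\}$ and
$U_0=U\cap\{|\im L|<\pi\}$ are connected, and their images avoid $J$. These
images lie on opposite sides of $J$. Indeed, a small disc centered on the line
is mapped onto a neighborhood of a point of $J$, this neighborhood meets $J$
only in the image of the diameter, and it must meet both sides.

Now $x(U_+)$ is unbounded because $h>\pi$, so $x(U_0)$ lies inside $J$. As
$x(U_0)$ contains positive numbers, $J$ must meet the positive axis, which
means $x_*>0$. Moreover $x$ is bounded on $U_0$, so no line with
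$|\theta|\le\pi$ is singular. The coupling is thus analytic and bounded in the
cut $q^2$-plane and vanishes at infinity, and Cauchy's theorem gives
\[
A(L)=x(L),\qquad A_s(L)=\frac1{2\pi}\int_{-\pi}^{\pi}x(L+i\phi)\,d\phi .
\]
A bounded analytic function on a half-strip which has the same limit along
both edges tends to that limit uniformly \cite{titchmarsh}. Hence $A$ and
$A_s$ tend to $x_*$. On the real axis $x$ cannot pass a zero of $b$, so $x_*$
is the smallest positive zero. This is (II).

Cases (I) and (II) are the ones found at two loops \cite{ggk}. We now show
that \emph{case (III) occurs for every $N_f$ with $\beta_0>0$.} Only $c_1$ is
scheme independent, so we may take a four-loop scheme with $c_2=0$ and $c_3$
large. On the axis $u=iy$, $y>0$, we have
\[
\frac{du}{dL}=1+i\chi(y),\qquad\chi(y)=\frac{c_3}{y^3}-\frac{c_1}{y}.
\]
Let $\theta>h$. By (\ref{nev}), $x\to0$ at both ends of the line
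$\im L=\theta$, so $du/dL\to1$ and $\re u$ runs from $-\infty$ to $+\infty$,
with $\im u>0$. Since $\re(du/dL)=1$ on the imaginary axis, the trajectory
crosses that axis exactly once, at a point $iy(\theta)$ which depends smoothly
on $\theta$. From $dL=i\,dy/(1+i\chi)$ we get $d\theta=dy/(1+\chi^2)$.

For large $\theta$, Eq.~(\ref{F}) gives
$u(i\theta)=i\theta+c_1\ln(i\theta)+o(1)$. The crossing lies within a distance
$O(\ln\theta)$ of $L=i\theta$, over which $du/dL=1+O(1/\theta)$, so
$y(\theta)=\theta+\pi c_1/2+o(1)$. Integrating with this boundary condition,
\[
\theta=-\frac{\pi c_1}{2}+\int_0^\infty\frac{\chi^2\,dy}{1+\chi^2}
+\int_0^{y(\theta)}\frac{dy}{1+\chi^2}.
\]
Dropping the last term and letting $\theta$ decrease to $h$, we find
\begin{equation}
h\ge-\frac{\pi c_1}{2}+\int_0^\infty\frac{\chi^2\,dy}{1+\chi^2},
\label{hlow}
\end{equation}
which tends to infinity with $c_3$. For large $c_3$ the polynomial $b$ has one
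negative zero and one conjugate pair. By (\ref{phase}), $h$ is then the only
positive singular phase, so $\pi$ is not singular. Cases (I) and (II) are
excluded, and (III) holds.

For example, take $N_f=3$, so that $c_1=64/81$, and $c_3=400$. Then $\chi>3$
for $y\le5$, and $h>4.5-1.25>\pi$. This scheme is far from those used in
practice, but it shows that infrared finiteness does not follow from
analyticity and asymptotic freedom alone.

\section{Reduction to one loop}

Let $h=0$, so that ghost singularities occur only on the spacelike axis. The
kernel in (\ref{lor}) is then exactly the one-loop spectral density, with
$\Lambda^2$ replaced by $\Lambda^2e^t$. All the integrands are positive, so we
may exchange the order of integration in (\ref{def}) and obtain
\begin{equation}
A(L)=\int d\mu(t)\,A^{(1)}(L-t),\qquad
A_s(L)=\int d\mu(t)\,A_s^{(1)}(L-t),
\label{mix}
\end{equation}
where \cite{ss,ms}
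\begin{equation}
A^{(1)}(L)=\frac1L-\frac1{e^L-1},\qquad
A_s^{(1)}(L)=\frac12-\frac1\pi\arctan\frac L\pi .
\label{one}
\end{equation}
\emph{The entire effect of the higher loops is to replace $\Lambda$ by a
probability distribution of scales, the same one in both regions.}

By (\ref{nev}), $\mu$ is the normalized discontinuity across the ghost cut,
which Grunberg used to compute power corrections \cite{grunberg}. Averages of
one-loop couplings also arise in resumming the series for a given observable
\cite{neubert}. The point of (\ref{mix}) is that the weight is positive, so
every linear inequality obeyed by the one-loop functions at all $L$ is
inherited by $A$ and $A_s$. In particular,
\begin{equation}
\inf\frac{A^{(1)}}{A_s^{(1)}}\ \le\ \frac{\bar a(s)}{\bar a_s(s)}\ \le\
\sup\frac{A^{(1)}}{A_s^{(1)}} .
\label{extremal}
\end{equation}
These limits are the best possible for the class $h=0$, since the one-loop
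theory belongs to it. Positivity of $\rho$ alone would give no such upper
bound: above a narrow peak in $\rho$, the timelike coupling vanishes and the
spacelike one does not.

We now make the constants explicit. Consider the even function
\begin{equation}
g(L)=\frac{dA^{(1)}/dL}{dA_s^{(1)}/dL}
=(L^2+\pi^2)\left[\frac1{L^2}-\frac1{2(\cosh L-1)}\right],
\end{equation}
which tends to 1 at infinity. From $2(\cosh L-1)\ge L^2+L^4/12$ we have
\begin{equation}
g(L)\ge\frac{L^2+\pi^2}{L^2+12}\ge\frac{\pi^2}{12}=g(0).
\label{glow}
\end{equation}
Also, with $z=L^2$ and any constant $\delta$,
\begin{equation}
\frac{2(\cosh L-1)}{L^2}\,(g-1-\delta)
=-1+2\sum_{k\ge1}\frac{\pi^2-\delta(2k+1)(2k+2)}{(2k+2)!}\,z^{k-1}.
\label{series}
\end{equation}
The number of positive zeros of an entire power series does not exceed the
number of sign changes of its coefficients \cite{ps}. In (\ref{series}) there
is one change for $\delta=0$ and there are two for $\delta=1/10$. Direct
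evaluation gives
\[
g(2.4)=0.9986,\quad g(2.45)=1.0037,\quad g(3.5)=1.0955,\quad g(3.6)=1.1022 .
\]
For $L>0$, therefore, $g$ crosses 1 only once, in $(2.4,2.45)$. It crosses
$1.1$ exactly twice, first in $(3.5,3.6)$.

Put $\Delta_\kappa=A^{(1)}-\kappa A_s^{(1)}$, which vanishes as
$L\to+\infty$. By (\ref{glow}),
\begin{equation}
\Delta_\kappa'=\frac{\kappa-g}{L^2+\pi^2}
\le\frac{\kappa}{L^2+\pi^2}-\frac1{L^2+12}.
\label{slope}
\end{equation}
We need the values
\begin{align*}
A^{(1)}(2.4)&=0.31690,& A_s^{(1)}(2.4)&=0.29235,\\
A^{(1)}(3.5)&=0.25458,& A_s^{(1)}(3.5)&=0.23284 .
\end{align*}

The function $\Delta_1$ is odd. For $L>0$ it rises to a single maximum in
$(2.4,2.45)$ and then decreases to zero. On that interval (\ref{slope}) is
less than $0.008$, so for all $L>0$
\[
0<\Delta_1<0.02457+0.0004<1/40 .
\]
For $L\le0$ we then have $-1/40<\Delta_1\le0$ and $A_s^{(1)}\ge1/2$, whence
$19/20<A^{(1)}/A_s^{(1)}\le1$.

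For $L\ge0$ the function $\Delta_{1.1}$ rises to a local maximum in
$(3.5,3.6)$, falls, and then rises to zero. On that interval (\ref{slope}) is
less than $0.009$, so the local maximum is below $-0.0015+0.0009<0$. Hence
$1<A^{(1)}/A_s^{(1)}<11/10$ for $L>0$.

Averaging these inequalities with $\mu$, we conclude that \emph{at any loop
order with $h=0$, and for all $s>0$,}
\begin{equation}
\frac{19}{20}<\frac{\bar a(s)}{\bar a_s(s)}<\frac{11}{10},\qquad
|\bar a(s)-\bar a_s(s)|<\frac1{40\beta_0}.
\label{bounds}
\end{equation}
The one-loop values quoted above show that $11/10$ cannot be replaced by
$1.093$, nor $1/40$ by $0.0245$.

\section{Five-loop results}

Let us show that $h=0$ at every order through five loops in the
$\overline{\rm MS}$ scheme, for $N_f=3,4,5$. The singularities through four
loops have been studied before \cite{ggk,magradze}; we include these orders
because the test (\ref{test}) disposes of them quickly.

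Since $c_1>0$, we may rescale $u\to c_1u$ and set
$e_k=c_k/c_1^k=\beta_k\beta_0^{k-1}/\beta_1^k$. The numbers $r_j/c_1$ are then
the residues of $u^n/P(u)$, where
\[
P(u)=u^n+u^{n-1}+e_2u^{n-2}+\dots+e_n ,
\]
and by (\ref{sumrule}) they add up to $-1$. The known coefficients
\cite{beta4,beta5} give
\begin{equation}
\begin{array}{c|ccc}
N_f&e_2&e_3&e_4\\ \hline
3&\ 1.415\ &\ 3.736\ &\ 5.665\\
4&1.285&4.125&\ 4.860\\
5&0.928&4.907&\ 3.119
\end{array}
\label{coef}
\end{equation}
All are positive, so there is no positive zero. We must show that the residues
of each conjugate pair have a nonpositive sum. None of the inequalities below
is affected by the rounding in (\ref{coef}).

At one and two loops there is no conjugate pair. At three loops the sum for a
pair is $-1$. At four loops $P(-1)=e_3-e_2>0$ and $P(-2)=e_3-2e_2-4<0$, so $P$
has a zero $-v$ with $1<v<2$. If the other two zeros are not real, then
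$P'(-v)=3v^2-2v+e_2>0$, and their residues add up to
\begin{equation}
-1+\frac{v^3}{P'(-v)}=\frac{v(v-1)(v-2)-e_2}{P'(-v)}<0 .
\label{four}
\end{equation}

At five loops we seek a factorization
\[
P=Q_1Q_2,\qquad Q_1=u^2-pu+\xi,\qquad Q_2=u^2+(1+p)u+\eta .
\]
The coefficients of $u^3$, $u^2$ and $u$ agree if
\[
\xi+\eta=e_2+p(1+p),\qquad
\xi-\eta=\frac{2e_3-e_2-p(1+p)}{1+2p},
\]
and the remaining condition is $\xi\eta=e_4$. On the intervals of $p$ listed
below we have $0<\xi-\eta<2$. Therefore
\[
\frac{d\xi}{dp}=p-\frac{\xi-\eta}{1+2p}>0,\qquad
\frac{d\eta}{dp}=1+p+\frac{\xi-\eta}{1+2p}>0,
\]
and $\xi$ and $\eta$ are bounded by their values at the endpoints:
\begin{equation}
\begin{array}{c|c|c|c|c|c|c}
N_f&p&\xi\eta\ \text{at endpoints}&\xi&\eta&W_1&W_2\\ \hline
3&[1.40,1.42]&5.57,\ \ 5.77&[2.74,2.77]&[2.03,2.09]&<3.8&>7.5\\
4&[1.36,1.38]&4.80,\ \ 4.98&[2.75,2.78]&[1.74,1.80]&<5.4&>8.6\\
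5&[1.28,1.30]&3.00,\ \ 3.17&[2.76,2.78]&[1.08,1.15]&<8.7&>10.5
\end{array}
\label{table}
\end{equation}
In each row $\xi\eta-e_4$ changes sign, so an exact factorization exists
within the stated ranges. The last two columns follow from those ranges and
refer to the positive quantities
\[
W_1=p(2\xi-p^2)(\xi-\eta),\qquad W_2=\xi(\xi-p^2)(1+2p).
\]

The zeros $u_1,\bar u_1$ of $Q_1$ are not real. At these points
\[
u^4=-p(2\xi-p^2)u+\xi(\xi-p^2),\qquad Q_2=(1+2p)u+\eta-\xi ,
\]
so the two residues add up to
\begin{equation}
\Sigma=\frac{W_1-W_2}{|Q_2(u_1)|^2},
\end{equation}
which is negative by (\ref{table}). Furthermore,
$|Q_2(u_1)|^2\ge[\im Q_2(u_1)]^2=(1+2p)^2(\xi-p^2/4)$, and so
$\Sigma>-\xi/(1+2p)>-1$. The zeros of $Q_2$ are either negative, or else form
a conjugate pair with residue sum $-1-\Sigma<0$. This proves that $h=0$.

The test also applies to the effective charge \cite{ech} of the Adler
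function, which is the coupling considered in Ref.~\cite{ms}. For $N_f=3$ it
is \cite{adler}
\[
4a^{\rm eff}=\lambda+1.6398\,\lambda^2+6.3710\,\lambda^3+49.076\,\lambda^4
+\dots,\qquad\lambda=\alpha_s/\pi .
\]
Differentiating and re-expanding in $a^{\rm eff}$ gives a scheme-invariant
$\beta$-function with $e_2=1.657$ and $e_3=11.43$. The argument through three
loops is unchanged. At four loops $P(-1)>0>P(-2.4)$, so
$v(v-1)(v-2)<1.35<e_2$ and (\ref{four}) still holds. Thus $h=0$ for this charge
as well.

\section{Schwinger's identification in the spacelike region}

Define $\beta=q^2\,d\bar a/dq^2$ and $\beta_s=s\,d\bar a_s/ds$. For the
relation $\beta_s=-\rho(s)/\pi$ of Ref.~\cite{ms} to be a
renormalization-group equation, its right-hand side must be a single-valued
function of $\bar a_s$. By (\ref{pos}) this is so at every loop order, in all
three cases of Sec.~III. The coupling $\bar a_s$ is strictly decreasing, and
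$\beta_s$ is a negative real-analytic function of it on the whole interval
$0<\bar a_s<\bar a_s(0)$. When $h=0$, Eq.~(\ref{lor}) also shows that
$|\beta_s|\le1/(\pi^2\beta_0)$, so the higher loops never make the timelike
coupling run faster than its maximal one-loop rate.

To treat the spacelike $\beta$-function we need an upper bound on $g$. Set
$\delta=1/5$ in (\ref{series}). The coefficient of $z$ is the only positive
one, and the right-hand side is less than
\[
-0.377+0.0108\,z-4.4\times10^{-6}z^3 .
\]
For $z\ge0$ this cubic has its maximum near $z=28.6$, where it is below
$-0.17$. Together with (\ref{glow}), this gives $\pi^2/12\le g<6/5$.

The one-loop derivatives are bounded, so (\ref{mix}) may be differentiated
under the integral sign:
\[
-\frac{dA}{dL}=\int\frac{g(L-t)\,d\mu(t)}{(L-t)^2+\pi^2},\qquad
\frac{\varrho(L)}{\pi}=\int\frac{d\mu(t)}{(L-t)^2+\pi^2}.
\]
The ratio of these expressions is a weighted mean of $g$. Therefore, \emph{at
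any loop order with $h=0$, and for all $q^2>0$,}
\begin{equation}
\frac{\pi^2}{12}\,\frac{\rho(q^2)}{\pi}\ \le\ -\beta(q^2)\ <\
\frac65\,\frac{\rho(q^2)}{\pi}.
\label{schw}
\end{equation}
The lower constant is attained at one loop for $q^2=\Lambda^2$. Unlike the
asymptotic relation of Ref.~\cite{ms}, Eq.~(\ref{schw}) involves no expansion
in the coupling, and it remains valid throughout the infrared region.

\section{Conclusions}

For a polynomial $\beta$-function of any degree, analytic perturbation theory
is governed by the largest phase $h$ of the ghost singularities, and $h$ is
bounded by the residue sum (\ref{test}). For $h<\pi$ the infrared limit is
$1/\beta_0$. For $h>\pi$ the couplings either freeze at a perturbative fixed
point or diverge logarithmically. The last possibility shows that the
all-order finiteness suggested in Ref.~\cite{grunberg} requires a restriction
on the scheme.

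For $h=0$ the theory is a statistical mixture of one-loop theories. The
one-loop approximation is then the worst case for the difference between the
spacelike and timelike regions. The numerical observations of Ref.~\cite{ms}
become the bounds (\ref{bounds}), and Schwinger's connection extends to
spacelike momenta in the form (\ref{schw}).

We have proved that $h=0$ in the $\overline{\rm MS}$ scheme through five loops
for $N_f=3,4,5$, and for the three-flavor Adler charge through four loops. We
do not claim it for higher orders, where the test must be applied anew, nor
for $N_f=6$, where the three-loop $\beta$-function has a positive zero. Quark
thresholds, and the exceptional schemes with a ghost singularity exactly on
the timelike axis, are also outside the scope of this paper.

\end{document}
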